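\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Interfaces Are Diffusive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spin systems with two symmetric absorbing states. For attractive systems of finite range on $\Z$, we show that interface tightness alone implies an invariance principle and diffusive clustering, and that the transition at which tightness is lost is continuous. We also answer a question of Sturm and Swart: in every dimension, a stable parity preserving branching annihilating system dies out. Both proofs use regeneration at the times when the system collapses to a single point.
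\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A one-dimensional \emph{nonlinear voter model} is a Markov process $(\eta_t,t\ge0)$ on $\{0,1\}^{\Z}$ in which site $x$ changes its type at rate $c(\eta_t(x+\cdot))$. Here $c(\eta)$ depends only on the restriction of $\eta$ to $[-R,R]$, and $R\ge1$ is fixed. We write $\cA$ for the set of rate functions $c$ with the following properties, viewed as a subset of a Euclidean space.
\begin{enumerate}
\item[(A1)] The function $c$ is invariant under reflection of $\Z$ and under exchange of the two types.
\item[(A2)] We have $c(\eta)=0$ if $\eta$ is constant on $[-R,R]$, and $c(\eta)>0$ if $\eta(0)\ne\eta(1)$.
\item[(A3)] (Attractiveness) If $\eta\le\eta'$ and $\eta(0)=\eta'(0)=0$, then $c(\eta)\le c(\eta')$.
\end{enumerate}
Let $f$ be the fraction of the $2R$ neighbours of the origin that disagree with it. Then $\cA$ contains the voter model $c=f$, the $q$-voter models $c=f^q$ with $q>0$, the affine voter models $c=\alpha f+(1-\alpha)\one_{\{f>0\}}$ with $0\le\alpha\le1$, and the Neuhauser--Pacala models $c=f-(1-\alpha)f^2$ with $\alpha\ge1/2$.

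Let $H_x$ be the indicator of $(-\infty,x]$. If $\eta$ equals $1$ far to the left and $0$ far to the right, its \emph{edges} and \emph{width} are
\[
\ell(\eta)=\max\{x:H_x\le\eta\},\qquad r(\eta)=\min\{x:\eta\le H_x\},\qquad w(\eta)=r(\eta)-\ell(\eta).
\]
For the process started from $H_0$, write $\ell_t=\ell(\eta_t)$ and $r_t=r(\eta_t)$, and set
\[
\tau=\min\{n\in\{1,2,\ldots\}:w(\eta_n)=0\},\qquad \chi(c)=1/\bE[\tau].
\]
Thus $\chi(c)$ is the long-run fraction of time for which the interface is sharp. The interface is \emph{tight} if $\chi(c)>0$, that is, if $H_0$ is positive recurrent modulo translations. Our first result describes the whole tight phase.

\begin{thm}\label{thm:main}
The function $\chi$ is continuous on $\cA$. If $\chi(c)>0$, then the following hold.
\begin{enumerate}
\item[(i)] There is $\sigma\in(0,\infty)$ such that, as $k\to\infty$,
\[
\big((k^{-1}\ell_{k^2t},k^{-1}r_{k^2t}),t\ge0\big)\xrightarrow{\ \mathrm d\ }\big((\sigma B(t),\sigma B(t)),t\ge0\big)
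\]
locally uniformly, where $B$ is a standard Brownian motion.
\item[(ii)] We have $\bE[\tau^s]<\infty$ for every $s<3/2$.
\item[(iii)] For every $\eps>0$ there is $C<\infty$ such that, for all $t\ge1$,
\[
C^{-1}t^{-1/2}\le\sup_\eta\bP_\eta(\eta_t(0)\ne\eta_t(1))\le Ct^{-1/2+\eps}.
\]
In particular, every invariant law is concentrated on the two constant configurations.
\end{enumerate}
\end{thm}

No moment of the interface is assumed, and $c$ need not be close to a voter model. Both phases occur in the affine family when $R\ge2$. The interface is tight at $\alpha=1$ \cite{CD}. At $\alpha=0$ there is a nontrivial invariant law \cite{Lig}, so $\chi=0$ by (iii). The theorem shows that $\chi$ reaches zero without a jump. It does not show that there is only one transition point.

Our second result needs no monotonicity and holds in every dimension. A \emph{parity preserving system} $Y$ on $\Z^d$ is specified by finitely many finite sets $A\subset\Z^d\times\Z^d$. Each translate of each set is applied at a fixed rate, by the rule
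\[
y\mapsto y+Ay\pmod2,\qquad (Ay)(i)=\sum_{j:(i,j)\in A}y(j),
\]
and each such rule is required to preserve the parity of the number of particles. We identify $y$ with its set of particles, and make two assumptions.
\begin{enumerate}
\item[(B1)] (Hopping) For nearest neighbours $x,x'$, the rule $y\mapsto y+y(x)(\delta_x+\delta_{x'})$ has positive rate.
\item[(B2)] (Branching) Some rule of positive rate turns a single particle into at least three.
\end{enumerate}

\begin{dfn}[\cite{SS}]
The system $Y$ is \emph{stable} if the one-particle state is positive recurrent modulo translations. It \emph{dies out} if, from every finite even initial state, it almost surely reaches the empty state.
\end{dfn}

Sturm and Swart \cite[Question Q2]{SS} asked whether stability implies extinction. Their systems are the duals of the Neuhauser--Pacala, affine and rebellious voter models, which satisfy (B1) and (B2) for $0<\alpha<1$ by \cite[(1.5)--(1.7)]{SS}.

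\begin{thm}\label{thm:stable}
For every $d\ge1$, a stable system satisfying (B1) and (B2) dies out.
\end{thm}

Branching is needed, since annihilating random walks in $d\ge3$ are stable and do not die out. Call a law \emph{coexisting} if it gives no mass to the constant configurations.

\begin{cor}\label{cor:models}
Let $X$ be a Neuhauser--Pacala, affine or rebellious voter model as defined in \cite{SS}, with $0<\alpha<1$.
\begin{enumerate}
\item[(i)] If the dual of $X$ is stable, then $X$ has no coexisting invariant law.
\item[(ii)] If $X$ has a coexisting invariant law, then it converges in distribution to the same limit from every translation invariant coexisting initial law.
\item[(iii)] Let $d=1$, and in the Neuhauser--Pacala case let $\alpha\ge1/2$. If the interface is tight, then $X$ has no coexisting invariant law.
\end{enumerate}
\end{cor}

\subsection{Two graphical constructions and some notation}\label{sub:constr}

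To construct a nonlinear voter model, fix $\Lambda>2\max c$. Give each site a Poisson clock of rate $\Lambda$, and attach an independent uniform variable $U\in[0,1]$ to each ring. At a ring, a $0$ whose flip rate is $\beta$ flips if $U<\beta/\Lambda$, and a $1$ whose flip rate is $\beta$ flips if $U>1-\beta/\Lambda$. This couples all initial states, and all rate functions near $c$.

A \emph{boundary} of $\eta$ is a site $x$ with $\eta(x)\ne\eta(x+1)$. For the process started from $H_0$, put
\[
M_t=\sup_{u\le t}\max(r_u,-\ell_u).
\]
We use four elementary facts.
\begin{enumerate}
\item[(F1)] The coupling preserves the order of configurations.
\item[(F2)] Suppose the boundaries form finitely many groups lying in disjoint intervals. Until two groups come within distance $2R$, which we call \emph{contact}, they evolve independently, each as if it were alone.
\item[(F3)] The edge $r$ increases, and $\ell$ decreases, by at most $R$ at a time and at rate at most $R\Lambda$. Hence for fixed $t$ all moments of $M_t$ are locally bounded in $c$, and the law of the interface up to time $t$ is continuous in $c$ in total variation.
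\item[(F4)] The map $\eta(x)\mapsto1-\eta(1-x)$ preserves the law of the process started from $H_0$, and sends $(\ell,r)$ to $(-r,-\ell)$.
\end{enumerate}

A parity preserving system is built from one Poisson clock for each translate of each rule. Write $Y^x$ for the process started from a particle at $x$, and call it the \emph{cloud} of $x$. The rules are linear, so the process started from a finite set $S$ is $\sum_{x\in S}Y^x$ modulo $2$. Two clouds that are equal at some time remain equal, and we say that they have \emph{coalesced}. Diameters are taken in the supremum norm.

The letters $a$ and $C$ denote positive constants that may change from line to line.

\subsection{Overview of the proof}\label{sub:overview}

We follow the scheme that Addario-Berry, Lin and Tendron \cite{ALT} used for barycentric Brownian bees. They find a bounded sequence of moves that lets one particle, the queen, take over the population. The probability of this collapse is bounded below, and repeated attempts give recurrence. The collapse times then cut the process into independent cycles, which yields an invariance principle. We need the last step for triangular arrays.

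\begin{prop}\label{prop:inv}
For each $n$, let $((\tau_j,\xi_j,\rho_j),j\ge1)$ be IID, with $\tau_j\ge1$, $\bE[\xi_j]=0$ and $|\xi_j|\le\rho_j$. Put $t_j=\tau_1+\dots+\tau_j$ and $S_j=\xi_1+\dots+\xi_j$. Let $Z$ be a c\`adl\`ag process with $|Z(t)-S_j|\le\rho_{j+1}$ for $t_j\le t<t_{j+1}$. Suppose that $\tau_1$ and $\rho_1^2$ are uniformly integrable as $n$ varies, and that $\bE[\xi_1^2]/\bE[\tau_1]\to\sigma^2$. Then, as $n,k\to\infty$, the process $k^{-1}Z(k^2\cdot)$ converges in distribution to $\sigma B$, locally uniformly. Any two such processes $Z$ converge jointly to the same Brownian motion.
\end{prop}

Our collapse moves are supplied by the next two lemmas. For an interval $I$, let $E_I$ be the event that during $[0,1]$ each site of $I$ except the leftmost rings exactly once, that these rings occur from left to right, and that there is no other ring within distance $R$ of $I$.

\begin{lem}\label{lem:collapse}
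Every $c\in\cA$ has a neighbourhood on which the following holds uniformly. For each $m$ there is $a>0$ such that, for every $\eta_0$ and every interval $I$ of at most $m$ sites, $\bP(E_I)\ge a$. Moreover, on $E_I$ and given the ring times, $\eta_1$ equals $\eta_0(\min I)$ throughout $I$ with probability at least $a$.
\end{lem}

\begin{lem}\label{lem:gather}
Assume (B1). For each $K$ there is $a>0$ such that any two odd sets of diameter at most $K$ both become singletons at time $1$ with probability at least $a$. If their union has diameter at most $K$, they become the same singleton with probability at least $a$.
\end{lem}

In \cite{ALT} the cycles have exponential tails, and all the required moments follow. Here we know only that $\bE[\tau]<\infty$, and the main work is to improve on this.

We first show that a cycle cannot travel far in a short time. This gives finite variance and part (i) of Theorem~\ref{thm:main}. Next, an interval of space is constant now if a slightly different interval was constant earlier. Followed backwards in time, the length of this interval behaves like a Brownian motion until it is short enough to be collapsed. This gives part (iii).

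It follows that any disordered zone soon looks like finitely many annihilating Brownian motions. Three of these avoid each other until time $t$ with probability of order $t^{-3/2}$, so the $p$th moment of the width contracts for $2<p<3$. Finally, contraction below a given scale implies the invariance principle at that scale, and therefore contraction there too. This induction is stable under small changes of $c$, which gives the continuity of $\chi$.

For Theorem~\ref{thm:stable}, we show that if two clouds can avoid coalescing, then so can three. The sum of three such clouds would then be a wide odd system at most times, contradicting stability.

\subsection{Related work}\label{sub:related}

Interface tightness was introduced by Cox and Durrett \cite{CD}, who proved it for linear voter models. Invariance principles for those models are proved in \cite{BMSV}. Tightness with symmetric swapping is proved in \cite{SS2}. The threshold $3/2$ in Theorem~\ref{thm:main}(ii) is sharp for the nearest-neighbour voter model \cite{BFMP}. Andjel, Liggett and Mountford \cite{ALM} proved clustering for a family of threshold voter models. These results rely on dualities or Lyapunov functions specific to each model.

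Neuhauser and Pacala \cite{NP} and Sturm and Swart \cite{SS} proved coexistence for small $\alpha$. Perturbations of the voter model are studied in dimensions $d\ge2$ in \cite{CDP,CP}, and through a scaling limit in dimension one in \cite{NRS}. Cardy and T\"auber \cite{CT} predicted that in dimension one the absorbing phase has the exponents of annihilating random walks throughout, and ends at a continuous transition. Swart and Vrbensk\'y \cite{SV} studied $\chi$ numerically for the rebellious voter model.

The closest earlier result is due to Swart \cite{Sw}. For symmetric cancellative systems on $\Z$, he proved that there is no coexistence if the interface is tight \emph{and} its stationary number of boundaries has finite mean. Corollary~\ref{cor:models}(iii) removes the moment hypothesis for the models listed there. Part (ii) of the corollary removes the hypothesis of instability from \cite[Theorem 3(a)]{SS}. We know of no earlier proof of a continuous transition in this class.

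Besides \cite{ALT}, we borrow several standard ideas. Section~\ref{sub:var} uses the good-$\lambda$ method of Burkholder and Gundy \cite{BuG}. Section~\ref{sub:cluster} is a one-sided form of the empty interval method \cite{bA}. Drift conditions with state-dependent time steps are from \cite{MT}, and the use of a finite-size criterion to prove openness is modelled on \cite{BG}.

\subsection{Outline of the paper}

Section~\ref{sec:cycles} studies the cycles of the interface and proves Theorem~\ref{thm:main}, assuming two lemmas. Section~\ref{sec:tech} proves these and the collapse lemmas, and then Theorem~\ref{thm:stable} and Corollary~\ref{cor:models}. Section~\ref{sec:open} lists open questions. Proposition~\ref{prop:inv} is proved in the Appendix.

\section{Regeneration Cycles and the Proof of Theorem \ref{thm:main}}\label{sec:cycles}

\subsection{Finite variance of the cycles}\label{sub:var}

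Monotonicity allows us to restart the process at one of its edges.

\begin{lem}\label{lem:restart}
For $x\ge R$, $t\ge0$ and integers $j\ge1$, we have $\bP(M_t>2jx)\le2\bP(M_t>x)^j$. In particular, if $\bP(M_t>x)\le1/2$, then $\bE[M_t^q]\le C_qx^q$ for every $q\ge1$, where $C_q$ depends only on $q$.
\end{lem}

\begin{proof}
When $r$ first exceeds $x$, it is at most $2x$ by (F3). At that time replace the configuration by $H_r$, which by (F1) only increases it. Repeat this each time the right edge gains more than $x$. For $r$ to exceed $2jx$ by time $t$, there must be $j$ such gains, each with conditional probability at most $\bP(M_t>x)$. The left edge is handled by (F4).
\end{proof}

Let $\rho=M_\tau$ be the radius of the first cycle and $\xi=r_\tau$ its displacement. By (F4), the law of $(\tau,\xi,\rho)$ is invariant under $\xi\mapsto-\xi$.

\begin{prop}\label{prop:var}
If $\bE[\tau]<\infty$, then $\bE[\rho^2]<\infty$.
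\end{prop}

\begin{proof}
Let $U(x)=\bE[\min(\rho,x)^2]$. At most $n$ cycles begin before time $n$. Discard the event that one of the first $n$ cycles has radius greater than $x/2$, and apply Kolmogorov's inequality to the symmetric variables $\xi\one_{\{\rho\le x/2\}}$. This gives
\begin{equation}\label{eq:kolm}
\bP(M_n>x)\le n\bP(\rho>x/2)+\frac{4n}{x^2}\bE[\rho^2;\rho\le x/2]\le\frac{4nU(x)}{x^2}.
\end{equation}
Now let $x\ge R$. If $\rho>3x$ and $\tau\le n$, then one edge passes level $x$ during the cycle, and afterwards gains more than $x$ within time $n$. Restarting at the passage time, as in Lemma~\ref{lem:restart}, we get
\[
\bP(\rho>3x)\le\bP(\tau>n)+2\bP(\rho>x)\bP(M_n>x).
\]
Take $\delta=1/288$ and $n=\lfloor\delta x^2/U(x)\rfloor$. By \eqref{eq:kolm},
\[
\bP(\rho>3x)\le\bP\big(\tau U(x)>\delta x^2\big)+\tfrac1{36}\bP(\rho>x).
\]
Since $U(3y)=\int_0^y18x\,\bP(\rho>3x)\,dx$, it follows that
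\[
U(y)\le U(3y)\le9R^2+\tfrac14U(y)+\bE\Big[\int_0^y18x\,\one_{\{\tau U(x)>\delta x^2\}}\,dx\Big].
\]
Choose $K$ with $9\delta^{-1}\bE[\tau;\tau>K]\le1/4$. The integral is at most $9\tau U(y)/\delta$, so the event $\{\tau>K\}$ contributes at most $U(y)/4$. By dominated convergence, $U(x)/x^2\to0$. Hence on $\{\tau\le K\}$ the integrand vanishes beyond a constant $x_K$, and this event contributes at most $9x_K^2$. Thus $U(y)\le18(R^2+x_K^2)$ for all $y$.
\end{proof}

Propositions~\ref{prop:inv} and \ref{prop:var} prove Theorem~\ref{thm:main}(i), with $\sigma^2=\bE[\xi^2]/\bE[\tau]$. This is positive because $\bP(\tau=1,\xi=1)>0$ by (A2).

\subsection{Diffusive sequences and two key lemmas}\label{sub:key}

To vary the rates, we need a version of the invariance principle that holds only up to a given scale.

\begin{dfn}
Let $c_n\to c$ in $\cA$, and let $L_n\to\infty$ be integers. The sequence $(c_n,L_n)$ is \emph{$\sigma$-diffusive}, where $\sigma>0$, if the convergence in Theorem~\ref{thm:main}(i) holds for the process with rates $c_n$ as $n,k\to\infty$ with $k\le L_n$.
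\end{dfn}

Given $\sigma$, fix $A\ge R$ with $\bP(\sigma\sup_{t\le1}|B(t)|\ge A)\le1/8$. Along a $\sigma$-diffusive sequence, for each fixed $\lambda\ge1$ and all large $n$ and $k$ with $k\le L_n$, Lemma~\ref{lem:restart} gives
\begin{equation}\label{eq:mom}
\bP(M_{\lambda^2k^2}>A\lambda k)<1/4,\qquad \bE[M_{\lambda^2k^2}^q]\le C_q(A\lambda k)^q.
\end{equation}

Let $u_t(m)$ be the supremum, over all initial states, of the probability that $\eta_t$ is not constant on $[1,m]$. Let $b_t(m)$ be the probability that the process started from the indicator of $[1,m]$ is not identically zero at time $t$.

\begin{lem}\label{lem:cluster}
Let $(c_n,L_n)$ be $\sigma$-diffusive and let $0<\gamma<1$. There is $C$ such that, for all large $n$, the process with rates $c_n$ satisfies
\[
u_t(m)+b_t(m)\le C(m^2/t)^{\gamma/2}\qquad\text{for } m\ge1,\ 0<t\le L_n^2.
\]
\end{lem}

Given $p\in(2,3)$ and an integer $\lambda$, say that a rate function has \emph{property $Q(L)$} if
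\[
\bP(M_{\lambda^2L^2}>A\lambda L)<\tfrac14,\qquad\text{and}\qquad
\bE_\eta\big[w(\eta_{\lambda^2L^2})^p\big]<\tfrac12L^p\quad\text{whenever }w(\eta)=L.
\]
Up to translation there are finitely many $\eta$ of width $L$. So by (F3), each $Q(L)$ is an open condition on the rates.

\begin{lem}\label{lem:contract}
For $p\in(2,3)$ and $\sigma>0$, there is an integer $\lambda$ such that, in every $\sigma$-diffusive sequence, $c_n$ has property $Q(L_n)$ for all large $n$.
\end{lem}

\subsection{The regeneration structure near a tight system}\label{sub:regen}

Fix $c$ with $\chi(c)>0$, and fix $p\in(2,3)$. The sequence $(c,n)_{n\ge1}$ is $\sigma$-diffusive by Theorem~\ref{thm:main}(i). With $\lambda$ as in Lemma~\ref{lem:contract}, there is therefore $L_0\ge2$ such that $c$ has property $Q(L)$ for all $L\ge L_0$.

For any rate function and any $L_*\in(L_0,\infty]$, we define a \emph{modified cycle}. Start from $H_0$ and run the process in steps. A step that begins at width $w$ lasts for time $1$ if $w<L_0$, and for time $\lambda^2w^2$ otherwise. The cycle \emph{succeeds} as soon as a step ends at width $0$, and \emph{fails} as soon as a step ends at width at least $L_*$. Let $\hat\tau$ be its duration and let $\hat\rho=M_{\hat\tau}$. Let $\hat\xi$ be its displacement if it succeeds, and $0$ if it fails. By (F4), $\hat\xi$ is symmetric.

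\begin{lem}\label{lem:cycle}
There are a neighbourhood $\mathcal U$ of $c$ and a constant $C$ with the following property. If $c'\in\mathcal U$ has property $Q(L)$ for $L_0\le L<L_*$, then its modified cycle satisfies
\[
\bE[\hat\tau^{p/2}]+\bE[\hat\rho^{\,p}]\le C,\qquad\bP(\text{failure})\le CL_*^{-p}.
\]
\end{lem}

\begin{proof}
Let $V(w)=(w^p+K)\one_{\{w>0\}}$, and consider a step from width $w$ to width $w'$. If $0<w<L_0$, then Lemma~\ref{lem:collapse} with $I=[\ell,r]$ gives $\bP(w'=0)\ge a_1>0$. Also $\bE[(w')^p]\le C_1$ by (F3). Taking $K=2C_1/a_1$, we obtain $\bE[V(w')]\le(1-a_1/2)K$. If $L_0\le w<L_*$, then $\bE[V(w')]\le w^p/2+K$. So there is $a>0$ such that
\[
\bE[V(w')]\le(1-a)V(w)\qquad\text{for }0<w<L_*.
\]

Let $w_j$ be the width after $j$ steps, with $w_j=0$ if the cycle ended before its $j$th step. Then $\bE[V(w_j)]\le C(1-a)^j$ for $j\ge1$. Markov's inequality and a sum over $j$ bound the probability of failure.

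Let $T_j$ be the length of the $j$th step, or $0$ if there is none. Since $T_{j+1}\le\lambda^2w_j^2$, we have $\bE[T_j^{p/2}]\le C(1-a)^j$. Let $D_j$ be the largest outward movement of either edge during the $j$th step. By (F1), Lemma~\ref{lem:restart} and the first part of property $Q$ (or (F3) for unit steps), $\bE[D_j^p]\le C\bE[T_j^{p/2}]$. As $\hat\tau=\sum_jT_j$ and $\hat\rho\le\sum_jD_j$, Minkowski's inequality gives the moment bounds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Keep the notation of Section~\ref{sub:regen}. We claim that every rate function close enough to $c$ has property $Q(L)$ for all $L\ge L_0$.

Suppose not. Then there are $c_n\to c$ for which the least $L\ge L_0$ at which $Q(L)$ fails is finite. Call it $L_n$. Since each $Q(L)$ is open, $L_n\to\infty$. Lemma~\ref{lem:cycle} applies to $c_n$ with $L_*=L_n$, so $\hat\tau$ and $\hat\rho^{\,2}$ are uniformly integrable.

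By (F3), these cycles converge in distribution to the modified cycle of $c$ with $L_*=\infty$. Hence the ratios $\bE[\hat\xi^2]/\bE[\hat\tau]$ converge to the corresponding ratio for $c$. That ratio is $\sigma^2$, by Proposition~\ref{prop:inv} applied to $c$ itself.

Concatenate independent modified cycles for $c_n$, returning to the start of a cycle whenever it fails. The edges of this process satisfy the hypotheses of Proposition~\ref{prop:inv}. For $k\le L_n$, it agrees with the true process up to time $k^2t$, except on an event of probability at most
\[
C(k^2t+1)L_n^{-p}\le C(t+1)L_n^{2-p}\to0.
\]
Thus $(c_n,L_n)$ is $\sigma$-diffusive. By Lemma~\ref{lem:contract}, $c_n$ has property $Q(L_n)$ for large $n$. This contradiction proves the claim.

We may now take $L_*=\infty$ in Lemma~\ref{lem:cycle}. Since $\tau\le\hat\tau$, the moment $\bE[\tau^{p/2}]$ is bounded on a neighbourhood of $c$. As $p<3$ was arbitrary, this proves (ii). For each $j$, the law of $\min(\tau,j)$ is continuous in the rates. By uniform integrability, $\bE[\tau]$ is therefore continuous at $c$. If instead $\chi(c)=0$ and $c_n\to c$, the same continuity shows that $\bE[\tau]\to\infty$ along $c_n$. So $\chi$ is continuous on all of $\cA$.

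The upper bound in (iii) is Lemma~\ref{lem:cluster} for the sequence $(c,n)$, with $m=2$. For the lower bound, start from $H_0$. By (i), with probability at least $1/2$ there is a boundary in $[-C\sqrt t,C\sqrt t]$ at time $t$. Some site is therefore a boundary with probability at least $a/\sqrt t$, and we translate that site to the origin. Finally, the upper bound shows that an invariant law almost surely has no boundaries. \qed

\section{Proofs of Technical Ingredients}\label{sec:tech}

\subsection{Two collapse events}

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
The event $E_I$ involves a bounded number of clocks, so its probability is bounded below. On $E_I$, ask each site to end its update with the type of its left neighbour. If the two already agree, this has probability at least $1/2$. If they disagree, it has probability at least $\beta/\Lambda$, where $\beta>0$ is a lower bound, valid near $c$, for the rates that are positive by (A1) and (A2). Multiplying these bounds proves the lemma.
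\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gather}]
Given a box, choose a rooted spanning tree of it. Perform one hop along each edge towards the root, working inwards from the leaves. Forbid, during $[0,1]$, every other rule that reads a site of the box. This sends each odd subset of the box to the root. Its probability is bounded below in terms of the size of the box.

For the second assertion, use one box containing both sets. For the first, enclose each set in a box of diameter $K$. Use these two boxes if they are disjoint, and one box of diameter $2K$ otherwise.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cluster}}\label{sub:cluster}

Let $g$ stand for $u$ or $b$, with $g_t(0)=0$. To each $m\ge1$ we attach a duration $T=T(m)$ and a random integer $m'\ge0$ such that
\begin{equation}\label{eq:step}
g_{t+T}(m)\le\bE[g_t(m')]\qquad\text{for all }t\ge0.
\end{equation}

\emph{Long intervals.} Take $m$ large and $T=\eps^2m^2$, where $\eps\le1$ will be chosen below. Let $(\ell,r,M)$ and $(\ell',r',M')$ be the values at time $T$ for two independent processes started from $H_0$. By (F2) and (A1), the process started from the indicator of $[x,y]$ can be coupled with these so that, if
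\begin{equation}\label{eq:nocontact}
y-x-M-M'>2R,
\end{equation}
then at time $T$ it equals $1$ on $[x-\ell',y+\ell]$ and $0$ outside $[x-r',y+r]$. Put $G=\{M+M'\le m/4\}$.

For $g=u$, define
\[
J=[1+\ell',m-\ell]\ \text{ on }G,\qquad J=[1-M',m+M]\ \text{ off }G.
\]
In both cases $J$ contains $z=\lceil m/2\rceil$. Fix $\eta$ with $\eta(z)=1$, and let $[x,y]$ be its maximal run of ones containing $z$, possibly infinite. If $J\subset[x,y]$, then \eqref{eq:nocontact} holds and $[1,m]\subset[x-\ell',y+\ell]$. By (F1), the process started from $\eta$ dominates the one started from this run alone. The case $\eta(z)=0$ is symmetric. Hence, for every $\eta$,
\[
\bP_\eta(\eta_T\text{ is constant on }[1,m])\ge\bP(\eta\text{ is constant on }J).
\]
The Markov property at time $t$ gives \eqref{eq:step} with $m'=|J|$.

For $g=b$, let $m'$ be the number of sites in the smallest interval containing all the ones at time $T$. Then \eqref{eq:step} follows from (F1) and the Markov property at time $T$. On $G$ we have $m'\le m+r+r'$. In any case, comparison with two half-lines shows that $m'-m$ is at most the sum of two variables distributed as $M$.

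Let $B,B'$ be independent Brownian motions, and put
\[
Z=\sigma(B(1)+B'(1)),\qquad Z^*=\sigma\Big(\sup_{t\le1}|B(t)|+\sup_{t\le1}|B'(t)|\Big).
\]
Use diffusivity on $G$, and use \eqref{eq:mom} with the Cauchy--Schwarz inequality off $G$. In both cases, as $n,m\to\infty$ with $m\le L_n$,
\begin{align*}
\limsup\,m^{-\gamma}\bE[(m')^\gamma]&\le\bE[(1+\eps Z)^\gamma;\eps Z^*\le1/4]+C\bP(\eps Z^*\ge1/4)^{1/2}\\
&=1-\gamma(1-\gamma)\sigma^2\eps^2+O(\eps^3).
\end{align*}
Fix $\eps$ so that this is less than $1$. There are then $m_0$ and $a_0>0$ such that, for large $n$,
\[
\bE[(m')^\gamma]\le(1-a_0)m^\gamma\qquad\text{for }m_0\le m\le L_n.
\]

\emph{Short intervals.} For $1\le m<m_0$, take $T=1$. We check that $m'$ can be chosen with $\b P(m'=0)\ge a_1>0$ and $\bE[m']\le C_1$.

For $g=b$, define $m'$ as before, and use (F3) and Lemma~\ref{lem:collapse} with $I=[0,m]$.

For $g=u$, let $I=[1,m]$. Let $J\supset I$ be the smallest interval containing all sites that can influence $I$ through the rings in $[0,1]$. Then $\bE|J|\le C_1$, and $\eta_1$ is constant on $I$ whenever $\eta_0$ is constant on $J$. By Lemma~\ref{lem:collapse},
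\[
\bP_\eta(\eta_1\text{ is not constant on }I\mid\text{ring times})\le(1-a\one_{E_I})\one_{\{\eta\text{ is not constant on }J\}}.
\]
So \eqref{eq:step} holds if we set $m'=0$ when $E_I$ occurs and an independent coin of success probability $a$ succeeds, and $m'=|J|$ otherwise.

\emph{Iteration.} Let $V(m)=(m^\gamma+2C_1/a_1)\one_{\{m>0\}}$. The two cases together give $a>0$ such that $\bE[V(m')]\le(1-a)V(m)$ for $1\le m\le L_n$.

The lemma is trivial for $m>L_n$. For $m\le L_n$, run the Markov chain with transitions $m\mapsto m'$ until it hits $0$ or exceeds $L_n$. Let $T_1,T_2,\ldots$ be the durations of its steps, set to $0$ after it stops. Then $\bE[T_j^{\gamma/2}]\le C(1-a)^jV(m)$, and the chain exceeds $L_n$ with probability at most $V(m)L_n^{-\gamma}$. Iterating \eqref{eq:step}, for $t\le L_n^2$ we get
\[
g_t(m)\le V(m)L_n^{-\gamma}+\bP\Big(\sum_jT_j>t\Big)\le t^{-\gamma/2}\Big(V(m)+\sum_j\bE[T_j^{\gamma/2}]\Big)\le C(m^2/t)^{\gamma/2}.\qed
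\]

\subsection{Annihilating Brownian motions and the proof of Lemma \ref{lem:contract}}

Fix a $\sigma$-diffusive sequence. A \emph{profile} is a left-continuous function $\varphi:\R\to\{0,1\}$ with finitely many jumps, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Let $\varphi_t$ be the profile whose jumps start at those of $\varphi$, move as independent copies of $\sigma B$, and annihilate on meeting. The \emph{mass}
\[
\mu(\varphi_t)=\int(\varphi_t-\one_{(-\infty,0]})
\]
is the alternating sum of the jump positions, so it is a martingale.

For configurations $\eta^n$, write $\eta^n\to\varphi$ if there is a finite set $F\subset\R$ with the following property. For each $\delta>0$ and all large $n$, we have $\eta^n(x)=\varphi(x/L_n)$ whenever $\operatorname{dist}(x/L_n,F)>\delta$. The convergence is \emph{clean} if $F$ can be taken to be the set of jumps of $\varphi$.

\begin{lem}\label{lem:abm}
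Suppose $\eta^n\to\varphi$ and $t_n/L_n^2\to t>0$. Run the process with rates $c_n$ from $\eta^n$. It can be coupled with $\varphi_t$ so that $\eta^n_{t_n}\to\varphi_t$ cleanly, in probability.
\end{lem}

\begin{proof}
We begin with a sandwich principle. Suppose the conclusion holds for two ordered sequences that both converge to $\varphi$. Any joint subsequential limit at time $t_n$ is an ordered pair of profiles with the same law, and so with the same expected mass. The two profiles are therefore equal. Hence the conclusion holds for every sequence lying between the two.

Next we reduce to the case where $\eta^n$ has exactly as many boundaries as $\varphi$ has jumps. Fill suitable neighbourhoods of $L_nF$, of length $o(L_n)$, with ones. This gives an upper bound for $\eta^n$ that has one boundary for each jump of $\varphi$, and boundedly many additional blocks of ones of length $o(L_n)$.

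By the bound on $b_t$ in Lemma~\ref{lem:cluster}, there is $s_n=o(L_n^2)$ such that each of these blocks, evolving alone, is dead at time $s_n$ with probability tending to $1$. By (F1) and diffusivity, nothing moves by more than $o(L_n)$ during this time, in probability. So with probability tending to $1$ there is no contact, and (F2) applies. The configuration at time $s_n$ thus converges cleanly to $\varphi$ in probability. Filling with zeros gives a lower bound with the same property. A cleanly convergent sequence lies between two sequences with the exact number of boundaries. Two uses of the sandwich principle complete the reduction.

We now use induction on the number of jumps. By (F2), the boundaries evolve as independent interfaces until the first contact. By diffusivity, we may couple their rescaled edges to converge to independent copies of $\sigma B$. If there is one jump, this is the conclusion.

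Otherwise, let $\theta$ be the first meeting time of the Brownian motions. Almost surely $\theta\ne t$, exactly two paths meet at time $\theta$, and they cross immediately. Hence the first contact time, divided by $L_n^2$, converges to $\theta$. If $\theta>t$ we are done. If $\theta<t$, the configuration at contact converges to $\varphi_\theta$, with the meeting point included in $F$. This profile has two fewer jumps, so the strong Markov property and the induction hypothesis finish the proof.
\end{proof}

\begin{lem}\label{lem:three}
Let $\eps\le1$ be a power of $2$, and suppose the jumps of $\varphi$ lie in $\eps\Z\cap[-2,3]$. Then $\varphi_t$ has at least three jumps with probability at most $Ct^{-3/2}$, where $C$ depends only on $\sigma$.
\end{lem}

\begin{proof}
Run coalescing copies of $\sigma B$ from all points of $\eps\Z$. The jumps of $\varphi_t$ can be realized as the positions of the clusters that contain an odd number of the initial jumps. If there are three such clusters, the middle one comes from $k\ge1$ consecutive grid points in $[-2,3]$.

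Let $h$ be the largest power of $2$ with $h\le k\eps$. This cluster contains a point $y\in h\Z$ and contains neither of $y\pm2h$. So the three paths from $y-2h$, $y$ and $y+2h$ have not met. By the Karlin--McGregor formula \cite{KM}, this has probability at most $Ch^3t^{-3/2}$. There are at most $C/h$ choices of $y$. Summing over dyadic $h\le6$ gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
The first part of $Q(L_n)$ is \eqref{eq:mom}. For the second, write $L=L_n$, and start from any configurations with $\ell=0$ and $r=L$. Let $W_n=w(\eta_{\lambda^2L^2})/L$. We show that for every $y>0$,
\begin{equation}\label{eq:wide}
\limsup_{n\to\infty}\bP(W_n>y)\le C\lambda^{-3},
\end{equation}
with $C$ depending only on $\sigma$.

Fix $\delta\in(0,1/2)$ and a power of two $\eps\le1$. By comparison with $H_0$ and $H_L$, both edges lie in $[-L,2L]$ at time $\delta L^2$, except on an event of probability at most $e(\delta)+o(1)$. Here $e(\delta)\to0$ as $\delta\to0$. Work off this event, and divide $\Z$ into the blocks $\{x:i\eps<x/L\le(i+1)\eps\}$.

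Let $\varphi^+$ be the profile that equals $1$ exactly on the rescaled blocks containing a one at time $\delta L^2$. Let $\varphi^-$ be the profile that equals $0$ exactly on the rescaled blocks containing a zero. Then
\[
\varphi^-(\cdot/L)\le\eta_{\delta L^2}\le\varphi^+(\cdot/L).
\]
There are finitely many possible pairs $(\varphi^-,\varphi^+)$, and their jumps lie in $\eps\Z\cap[-2,3]$. The two profiles differ only on non-constant blocks. So Lemma~\ref{lem:cluster} with $\gamma=1/2$ gives
\[
\bE[\mu(\varphi^+)-\mu(\varphi^-)]\le C'(\eps^2/\delta)^{1/4},
\]
where $C'$ may depend on the sequence but not on $\eps$ or $\delta$.

Condition on the pair, and run both bounds for a further time $(\lambda^2-\delta)L^2$. By Lemma~\ref{lem:abm}, any joint subsequential limit is an ordered pair of profiles whose expected difference in mass is $\mu(\varphi^+)-\mu(\varphi^-)$. By Lemma~\ref{lem:three}, each profile has a single jump, except with probability $C\lambda^{-3}$. When both do, their difference in mass is the distance between the jumps, which asymptotically bounds $W_n$. Markov's inequality now gives
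\[
\limsup_{n\to\infty}\bP(W_n>y)\le e(\delta)+C\lambda^{-3}+2C'y^{-1}(\eps^2/\delta)^{1/4}.
\]
Letting $\eps\to0$ and then $\delta\to0$ proves \eqref{eq:wide}.

Comparison with $H_0$ and $H_L$, together with \eqref{eq:mom}, gives $\bE[W_n^q]\le C\lambda^q$ for large $n$. Here $C$ depends only on $q$, $\sigma$ and $R$. Choose $q>p$ with $p<3(1-p/q)$. By H\"older's inequality and \eqref{eq:wide},
\[
\limsup_{n\to\infty}\bE[W_n^p]\le y^p+C\lambda^{p-3(1-p/q)}.
\]
Let $y\to0$, and take $\lambda$ so large that the last term is at most $1/4$. Applying this to a worst initial state for each $n$ proves the lemma.
\end{proof}

\subsection{Stability implies extinction}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By (B1) and (B2), every three-particle state can be reached from a single particle, up to translation. Indeed, one can branch, annihilate surplus pairs by hopping, and then move the three remaining particles into place. So all these states belong to the positive recurrent class.

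By the ergodic theorem, there is $K$ with the following property. From any state with one or three particles, almost surely, the integer times at which the diameter exceeds $K$ have density less than $1/4$.

Let $g(z)$ be the probability that $Y^0$ and $Y^z$ coalesce. It suffices to show that $g\equiv1$, since every even state is a sum of pairs. Suppose instead that $g(z_0)<1$.

We first claim that $\inf_zg(z)=0$. Almost surely there are infinitely many integer times at which $Y^0$ and $Y^{z_0}$ both have diameter at most $K$. By Lemma~\ref{lem:gather}, at each such time their conditional probability of eventually coalescing is at least $a\inf_zg(z)$. By L\'evy's zero--one law, this conditional probability tends to $0$ on the event that they never coalesce. That event has positive probability, which proves the claim.

Next, fix a nearest-neighbour path from $0$ to $z_0$. With probability at least some $a>0$ not depending on $z$, the hops along this path occur in order during $[0,1]$, and no other rule reads the path or $z$. On this event, either the two particles started at $0$ and $z$ coalesce, or they end at $z_0$ and $z$. Hence $g(z)\ge a\,g(z-z_0)$ for all $z$. By the claim, we may therefore choose $z$ with
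\[
g(z_0)+g(z)+g(z-z_0)<1.
\]
So with positive probability, no two of $Y^0$, $Y^{z_0}$ and $Y^z$ ever coalesce.

On the other hand, $Y^0+Y^{z_0}+Y^z$ is the system started from three particles. By the choice of $K$, there are almost surely infinitely many integer times at which the three clouds and their sum all have diameter at most $K$. At such a time the clouds cannot be pairwise at distance greater than $K$, since their sum would then be too wide. Two of them therefore have a union of diameter at most $3K$.

By Lemma~\ref{lem:gather}, these two coalesce within the next unit of time with conditional probability bounded below. The conditional Borel--Cantelli lemma shows that some pair coalesces almost surely. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
We use three results from \cite{SS}, where $Y$ denotes the dual of $X$. By Lemma 1(a) there, $X$ has a coexisting invariant law if and only if $Y$ does not die out. Together with Theorem~\ref{thm:stable}, this gives (i).

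By Theorem 3(a) there, if $0<\alpha<1$ and $Y$ neither dies out nor is stable, then $X$ converges to a single limit from all translation invariant coexisting initial laws. Theorem~\ref{thm:stable} shows that the second hypothesis follows from the first, which gives (ii).

By Section 2.1 there, the boundaries of the rebellious voter model evolve as its dual. For that model tightness is therefore stability, and (iii) follows from (i). The other models in (iii) belong to $\cA$, so Theorem~\ref{thm:main}(iii) applies.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{itemize}
\item For the affine voter model, Theorem~\ref{thm:main} shows that the set of $\alpha$ with a tight interface is relatively open in $[0,1]$. We do not know whether it is an interval. Nor can we exclude a range of parameters with neither tightness nor coexistence. Questions Q1 and Q3 of \cite{SS} are not addressed here.
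\item Does Theorem~\ref{thm:main} hold without (A3)? Our proof does not cover the rebellious voter model, or the Neuhauser--Pacala model with $\alpha<1/2$. For the latter we cannot show that a tight interface rules out coexistence. The first obstacle is to find a substitute for Lemma~\ref{lem:restart}.
\item We expect that the $\eps$ in Theorem~\ref{thm:main}(iii) can be removed, and that $\sqrt t\,\bP(\eta_t(0)\ne\eta_t(1))$ converges for nontrivial product initial laws.
\end{itemize}

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:inv}}

It suffices to consider sequences $n,k\to\infty$ along which $\bE[\tau_1]$ converges to some $\mu\in[1,\infty)$. Then $\bE[\xi_1^2]\to\sigma^2\mu$. Uniform integrability of $\rho_1^2$ gives Lindeberg's condition. So Donsker's theorem for arrays shows that $k^{-1}S_{\lfloor k^2\cdot\rfloor}$ converges in distribution to $\sigma\sqrt\mu\,B$.

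Let $N(t)=\max\{j:t_j\le t\}$. Uniform integrability of $\tau_1$ gives $k^{-2}t_{\lfloor k^2t\rfloor}\to\mu t$ in probability. By monotonicity, $k^{-2}N(k^2t)\to t/\mu$ locally uniformly in probability. A random time change \cite[Section 14]{Bil} then shows that $k^{-1}S_{N(k^2\cdot)}$ converges in distribution to $\sigma B$.

Finally, $N(k^2t)\le k^2t$, so for each $\delta>0$,
\[
\bP\Big(\sup_{u\le k^2t}|Z(u)-S_{N(u)}|>\delta k\Big)\le(k^2t+1)\bP(\rho_1>\delta k)\le\frac{t+1}{\delta^2}\bE[\rho_1^2;\rho_1>\delta k]\to0.
\]
Every admissible $Z$ is thus close to the same process $S_{N(\cdot)}$, which proves both assertions. \qed

\end{document}
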